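# Sharp existence conditions for E-inclusions with several matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, James and Leo characterized the data of periodic E-inclusions with one matrix and asked which data occur with several. We give an explicit necessary and sufficient condition for sequential E-inclusions with two ordered commuting matrices, in every dimension. We do the same for all strictly ordered pairs in the plane, and for a class with any number of matrices. When the conditions hold strictly, we construct exact periodic E-inclusions. As a consequence we determine, in every dimension, which anisotropic tensors on the trace bounds are attained by mixtures of three isotropic conductors.

## 1. Introduction

Fix $n\ge2$, symmetric $n\times n$ matrices $Q_1,\dots,Q_N$, and fractions $\theta_0,\dots,\theta_N>0$ with sum $1$. Put
$$p_0=-\frac1{\theta_0}\sum_{i=1}^N\theta_i\operatorname{tr}Q_i,\qquad g_i=p_0-\operatorname{tr}Q_i,\qquad\text{so that}\quad \sum_{i=1}^N\theta_ig_i=p_0. \tag{1}$$
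We use the definitions of Liu, James and Leo [LJL].

A *periodic E-inclusion* consists of disjoint open subsets $\Omega_1,\dots,\Omega_N$ of a lattice cell $Y$, with $|\Omega_i|=\theta_i|Y|$. It is required that some periodic $u\in W^{2,2}$ satisfies $D^2u=Q_i$ a.e. on $\Omega_i$ and $\Delta u=p_0$ a.e. on the rest of $Y$.

A *sequential E-inclusion* is a homogeneous gradient Young measure with barycenter $0$, generated by a sequence bounded in every $W^{1,p}$, $p<\infty$, of the form
$$\nu=\sum_{i=1}^N\theta_i\delta_{Q_i}+\theta_0\mu. \tag{2}$$
Here $\mu$ is a probability measure on the symmetric matrices of trace $p_0$. Every periodic E-inclusion gives a sequential one.

### Previous results

Theorem 3 of [LJL] settles $N=1$: every semidefinite matrix occurs with every volume fraction, and no other matrix occurs. For $N\ge2$, Theorem 2 of [LJL] produces E-inclusions without prescribing the individual fractions, and a quadratic necessary condition is derived there. Question 1 of [LJL] asks which matrices and fractions occur.

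Liu [L1] showed that attainability of the multiphase Hashin–Shtrikman bounds is equivalent to the existence of sequential E-inclusions. Three isotropic conductors correspond to $N=2$ with $Q_1-Q_2$ scalar. The following was known.

- **Isotropic effective tensor** (both $Q_i$ scalar). The exact range is known. In the plane it is due to Nesi [N] and Gibiansky–Sigmund [GS], after Milton [M1]. In space it is due to Albin–Cherkaev [AC] and Liu [L2]; see also [BN]. The obstruction comes from the determinant and positivity of the field. The recent paper [CG] reviews this and studies the isotropic problem beyond that range, under a positivity conjecture.
- **Anisotropic effective tensor.** Milton–Kohn [MK], Liu [L1] and, in the plane, Albin–Cherkaev–Nesi [ACN] gave sufficient conditions. Necessary conditions appear in [L1]. For the plane with one ideal conductor, Cherkaev–Zhang [CZ] obtained bounds that match known structures in much of the parameter range but leave a gap.

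To my knowledge, no necessary and sufficient condition covering all anisotropic tensors was known, even for $n=2$.

### New results

Call the data *ordered* if $Q_N\le Q_i$ and $g_i>0$ for all $i$. The case of the reversed inequalities follows by $u\mapsto-u$. Write
$$A=-Q_N,\qquad B_i=Q_i-Q_N,\qquad g(X)=g_N-\operatorname{tr}X .$$
Then $B_N=0$, $g(B_i)=g_i$ and $g(A)=p_0$. Given a subspace $V$, let $X'$ and $X''$ be the compressions of $X$ to $V$ and $V^\perp$. A determinant on $\{0\}$ equals $1$.

**Theorem 1.** *Let the data be ordered and $N\ge2$. A sequential E-inclusion can exist only if $Q_N\le0$. Assume this.*

**(a)** *Suppose there are a subspace $V$, invariant under all the $Q_i$, and a number $t\ge0$ such that*
$$Q_i'\ge0,\qquad B_i'>0,\qquad Q_i''\le0,\qquad \operatorname{tr}Q_i''=-t\qquad(i<N).$$
*Then a sequential E-inclusion exists if and only if*
$$\sum_{i<N}\theta_i\det B_i'\ \le\ \frac{p_0}{p_0+t}\,\det A'. \tag{3}$$

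**(b)** *Suppose that $N=2$, $Q_2<Q_1$, and $Q_1$ has at most one negative eigenvalue. Then a sequential E-inclusion exists if and only if*
$$\theta_1\det B_1\ \le\ p_0\max\Big\{\frac{\det M}{g(M)}:\ 0\le M\le A,\ M\le B_1\Big\}. \tag{4}$$

*In both cases, if $Q_N<0$ and the inequality is strict, a periodic E-inclusion exists for every lattice.*

Part (a) covers **every ordered commuting pair in every dimension**: take $V$ to be the positive spectral subspace of $Q_1$. Part (b), with the case $V=\{0\}$ of (a), covers **all ordered data with $N=2$ and $Q_2<Q_1$ in the plane**.

For $t=0$, condition (3) is the known determinant obstruction. The new obstructions are the factor $p_0/(p_0+t)$ and condition (4). They do not follow from positivity and null Lagrangians; see the example in Section 4.

Theorem 1 rests on two results that need neither commutation nor ordering. For symmetric $B$ define
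$$\Phi_A(B)=\sup\Big\{\frac{g(\tilde B)\det M}{g(M)\det\tilde B}:\ 0<M<A,\ \ M<\tilde B,\ \ B<\tilde B,\ \ g(\tilde B)>0\Big\},$$
with $\sup\emptyset=0$.

**Theorem 2 (prescribed fractions).** *Suppose that $Q_N<0$, all $g_i>0$, and*
$$\sum_{i<N}\frac{\theta_ig_i}{\Phi_A(B_i)}<p_0. \tag{5}$$
*Then for every lattice there is a periodic E-inclusion with exactly the given matrices and fractions. Each $\Omega_i$ is a countable disjoint union of ellipsoids, and $\|A+D^2u\|_\infty$ is bounded in terms of $g_N$ and the $B_i$.*

**Theorem 3 (maximum principle).** *For arbitrary data, every sequential E-inclusion satisfies*
$$\operatorname{supp}\mu\subset\operatorname{conv}\{Q_i+g_i\,\xi\otimes\xi:\ 1\le i\le N,\ |\xi|=1\}.$$

For inclusions with smooth boundaries this is the classical maximum principle for the harmonic field $D^2u$. Its use in this problem goes back to Liu [L1, L2]. Theorem 3 needs no regularity and holds for limits of approximate solutions.

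For the application, take conductivities $\sigma_0=1,\sigma_1,\sigma_2$ with either $1<\sigma_1<\sigma_2$ or $1>\sigma_1>\sigma_2>0$. Let $G_\Theta$ be the closure of the set of effective tensors of periodic mixtures with fractions $\theta_0,\theta_1,\theta_2$. Put
$$b_i=\frac1{\sigma_i+n-1},\qquad c_i=(\sigma_i-1)b_i=1-nb_i,\qquad \bar c=\theta_1c_1+\theta_2c_2 .$$
Each $\sigma^*\in G_\Theta$ has the form $I+\bar cE^{-1}$ with $E>0$. The trace bound [MK] states that $\operatorname{tr}E\le1-\bar c$. It is the lower bound in the first case and the upper bound in the second.

**Corollary 4.** *Let $E>0$ have trace $1-\bar c$ and eigenvalues $e_j$. Put $a_j=(e_j-b_2)/(b_1-b_2)$. Then $I+\bar cE^{-1}\in G_\Theta$ if and only if all $a_j>0$ and*
$$\theta_1\Big(1+\frac{b_1-b_2}{\bar c}\sum_{j=1}^n(a_j-1)_+\Big)\ \le\ \prod_{j=1}^n\min(a_j,1).$$

For scalar $E$ this reduces to the known threshold $\theta_1\le a_1^n$.

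We do not answer Question 1 for arbitrary data. We also do not decide whether the equality cases, or singular $Q_N$, are realized by periodic rather than sequential E-inclusions.

## 2. Reduction to periodic functions

We write $\langle\cdot\rangle$ for the cell average, $H:X=\operatorname{tr}(H^TX)$, and $x_\pm=\max(\pm x,0)$. The following lemma is standard.

**Lemma 5.** *If $\nu$ is a sequential E-inclusion, there are smooth periodic $\varphi_m$, bounded in every $W^{2,p}$, such that $\langle f(D^2\varphi_m)\rangle\to\int f\,d\nu$ for all continuous $f$ of polynomial growth.*

*Conversely, suppose periodic $\varphi_m$ are bounded in every $W^{2,p}$ and the laws of $D^2\varphi_m$ converge to a measure of the form (2). Then this measure is a sequential E-inclusion.*

*Proof.* Let $\nabla v_m$ generate $\nu$. After restriction and scaling, the domain is the unit cube. Since $\nabla v_m\rightharpoonup0$, we may subtract constants so that $v_m\to0$ uniformly. Multiplying by cutoffs that tend slowly to $1$, we may assume that $v_m$ is periodic.

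Write $v_m=\nabla\varphi_m+r_m$ with $\operatorname{div}r_m=0$. The Calderón–Zygmund estimates bound $\varphi_m$ in every $W^{2,p}$. Moreover $\|\nabla r_m\|_2\le\|\nabla v_m-\nabla v_m^T\|_2\to0$, because $\nu$ is carried by symmetric matrices. Now mollify $\varphi_m$.

For the converse, use $k_m^{-1}\nabla\varphi_m(k_mx)$ with $k_m\to\infty$ sufficiently fast. ∎

Thus integral inequalities for smooth periodic Hessians pass to $\nu$. In particular, the $\nu$-average of any minor of $A+Q$ is the corresponding minor of $A$.

## 3. The maximum principle

**Lemma 6.** *Let $0\le H\le I$, $L_1=H:D^2$ and $L_2=(I-H):D^2$. For smooth periodic $\varphi$ and constants $\bar x\ge0$, $\bar y\in\mathbb R$, put $x=\bar x+L_1\varphi$ and $y=\bar y-L_2\varphi$. Then*
$$\langle xy\rangle\le\langle x_+y_+\rangle .$$

*Proof.* Suppose smooth periodic $f,h$ satisfy $L_2f+L_1h=0$. At a nonzero frequency the symbols of $-L_1$ and $-L_2$ are nonnegative and not both zero. Hence $\operatorname{Re}(\hat f\,\overline{\hat h})\le0$ there, and
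$$\langle fh\rangle\le\langle f\rangle\langle h\rangle. \tag{6}$$

Let $\alpha\ge x$ and $\beta\ge y$ be smooth, positive and periodic. The operator $\alpha L_2+\beta L_1$ is uniformly elliptic, with smooth periodic coefficients and no lower order terms. Such an operator has a smooth positive periodic invariant density [BLP, Ch. 3]. That is, there is $s>0$ with
$$L_2(\alpha s)+L_1(\beta s)=0.$$
Multiply $s$ by a nonnegative constant so that $\langle\alpha s\rangle=\bar x$.

Since $L_2x+L_1y=0$, we can apply (6) to $f=x-\alpha s$ and $h=y-\beta s$. Here $\langle f\rangle=0$, so
$$\langle xy\rangle\le\langle s(x\beta+y\alpha)-s^2\alpha\beta\rangle\le\langle(2s-s^2)\alpha\beta\rangle\le\langle\alpha\beta\rangle .$$
Let $\alpha\to x_+$ and $\beta\to y_+$ uniformly. ∎

*Proof of Theorem 3.* Suppose $Q_*\in\operatorname{supp}\mu$ lies outside the convex hull, which is compact. Then there are a symmetric $H$ and a number $h$ with
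$$H:Q_*<h<H:(Q_i+g_i\,\xi\otimes\xi)\qquad\text{for all } i \text{ and } |\xi|=1.$$
All the matrices being separated have trace $p_0$, so $H$ is not scalar. Adding a multiple of $I$, rescaling, and adjusting $h$, we may assume that the extreme eigenvalues of $H$ are $0$ and $1$.

Put $x(Q)=H:Q-h$ and $y(Q)=x(Q)+p_0-\operatorname{tr}Q$. Taking for $\xi$ the two extreme eigenvectors gives $x(Q_i)>0$ and $y(Q_i)>0$. On $\operatorname{supp}\mu$ we have $x=y$.

If $h\le0$, Lemmas 5 and 6 give $\int xy\,d\nu\le\int x_+y_+\,d\nu$. This says $\int x_-^2\,d\mu\le0$, contradicting $x(Q_*)<0$.

If $h>0$, apply the lemmas to $(-x,-y)$. This gives
$$\sum_{i\ge1}\theta_i\,x(Q_i)y(Q_i)+\theta_0\int x_+^2\,d\mu\le0,$$
which is also impossible. ∎

## 4. Necessity in Theorem 1

Let $\det^+X=\det X$ if $X>0$, and $\det^+X=0$ otherwise. This function is continuous. Šverák [S] proved that
$$\langle\det{}^+(S+D^2\varphi)\rangle\ge\det{}^+S \tag{7}$$
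for symmetric $S$ and smooth periodic $\varphi$. We need the following variant, in the spirit of [S] and [FZ]. It also implies (7), by adding a dummy variable.

**Lemma 7.** *Let $0<k=\dim V<n$ and $F(X)=\det^+(X')\,(\operatorname{tr}X'')_+$. Then $\langle F(S+D^2\varphi)\rangle\ge F(S)$ for all symmetric $S$ and smooth periodic $\varphi$.*

*Proof.* We may assume $S'>0$ and $\operatorname{tr}S''>0$. We may also assume that $S$ is block diagonal, since $F$ ignores the off-diagonal block.

Let $\Gamma=\{X:X'\ge0,\ \operatorname{tr}X''\ge0\}$. Then $X\in\Gamma$ exactly when $H:X\ge0$ for all positive definite $H$ of the form $H'\oplus hI$. Call a continuous periodic $w$ *admissible* if $w+\frac12x\cdot Sx$ is subharmonic for each of these operators $H:D^2$. Constants are admissible. So are translates, averages and maxima of admissible functions.

Let $v$ be the supremum of all admissible $w\le\varphi$, and let $L$ bound $|\nabla\varphi|$ and $|D^2\varphi|$. If $w$ is a competitor, so is $w(\cdot+z)-L|z|$. Hence $v$ is Lipschitz. As a continuous supremum of admissible functions, it is admissible.

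The function $\frac12\big(v(\cdot+z)+v(\cdot-z)\big)-L|z|^2$ is also a competitor, so $D^2v\le2LI$ in distributions. Together with $\Delta v\ge-\operatorname{tr}S$, this gives $v\in W^{2,\infty}$. Put $\tilde X=S+D^2v$. Then $\tilde X\in\Gamma$ a.e.

Let $x_0$ be a point where $v$ is twice differentiable and $v<\varphi$. We claim that $\tilde X(x_0)$ is not interior to $\Gamma$. Otherwise $\tilde X(x_0)-2\delta I\in\Gamma$ for some $\delta>0$. Let $q$ be the second order Taylor polynomial of $v$ at $x_0$ plus $\delta(r^2/2-|x-x_0|^2)$. For small $r$ we have $q<v$ near $\partial B_r(x_0)$, $q<\varphi$ in $B_r(x_0)$, and $q(x_0)>v(x_0)$. Replacing $v$ by $\max(v,q)$ in this ball, periodically, gives a larger competitor. This proves the claim.

Thus $F(\tilde X)=0$ a.e. on $\{v<\varphi\}$. On $\{v=\varphi\}$ we have $D^2v=D^2\varphi$ a.e. Therefore $\langle F(S+D^2\varphi)\rangle\ge\langle F(\tilde X)\rangle$.

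Take orthonormal coordinates with $V=\mathbb R^k$. Let $P(X)$ be the sum, over $j>k$, of the principal minors of $X$ on $\{1,\dots,k,j\}$. With $z_j=(X_{1j},\dots,X_{kj})$,
$$P(X)=\det X'\operatorname{tr}X''-\sum_{j>k}z_j\cdot(\operatorname{cof}X')z_j\le F(X)\qquad(X\in\Gamma).$$
Minors are null Lagrangians, so $\langle F(\tilde X)\rangle\ge\langle P(\tilde X)\rangle=P(S)=F(S)$. ∎

**Lemma 8.** *Let $Z>0$, $\lambda>0$ and $C=Z-(Z^{-1}+\lambda I)^{-1}$. Then $0<C<Z$, and for all $X\ge0$,*
$$\frac{\det Z}{\det(Z-C)}\,\det{}^+(X-C)\le e^{\lambda(\operatorname{tr}X-\operatorname{tr}Z)}\det X .$$

*Proof.* The first assertion is clear. For the second, only $X>C$ matters. On this set let $R(X)=\log\det(X-C)-\log\det X$. Its second derivative in a symmetric direction $W$ is
$$\operatorname{tr}\big[(X^{-1}W)^2\big]-\operatorname{tr}\big[((X-C)^{-1}W)^2\big]\le0,$$
because $0<X^{-1}\le(X-C)^{-1}$. So $R$ is concave. Its gradient at $Z$ is $\lambda I$. Hence $R(X)\le R(Z)+\lambda\operatorname{tr}(X-Z)$. ∎

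Now let $\nu$ be a sequential E-inclusion with ordered data. Put $X=A+Q$, and let $\mathbb E$ denote integration against $d\nu(Q)$. Thus $X$ takes the value $B_i$ with weight $\theta_i$. On the remaining part, which we call *phase 0*, we have $g(X)=0$.

Since $B_i+g_i\xi\otimes\xi\ge0$, Theorem 3 gives $X\ge0$ almost surely. In particular $A=\mathbb EX\ge0$, that is, $Q_N\le0$.

**Proof of (3).** If $V=\{0\}$, then $g_i=p_0+t$ for $i<N$, and (3) follows from (1). Otherwise,
$$\det A'=\mathbb E\det X'=\sum_{i<N}\theta_i\det B_i'+\theta_0\int\det X'\,d\mu, \tag{8}$$
and the last term is nonnegative. This proves (3) if $t=0$ or $\det A'=0$.

So assume $t>0$ and $A'>0$. Then $V\ne\mathbb R^n$. Put $\gamma=p_0+t$, and take $C$ from Lemma 8 with $Z=A'$ and $\lambda=1/\gamma$. Define
$$y(X)=\operatorname{tr}(X''-A'')+t,\qquad f(X)=\frac{\det A'}{\gamma\det(A'-C)}\,\det{}^+(X'-C)\,y(X)_+ .$$
We have $f(B_i)=0$ for $i<N$, because $y(B_i)=0$. Also $f(0)=0$, because $C>0$.

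On phase 0 we have $\operatorname{tr}(X-A)=p_0$, and hence
$$y(X)_+=\big(\gamma-\operatorname{tr}(X'-A')\big)_+\le\gamma\,e^{-\operatorname{tr}(X'-A')/\gamma}.$$
By Lemma 8, $f(X)\le\det X'$ on phase 0.

The function $f$ is a positive multiple of a translate of the function in Lemma 7. Therefore
$$\theta_0\int\det X'\,d\mu\ \ge\ \mathbb Ef(X)\ \ge\ f(A)=\frac{t}{p_0+t}\det A'.$$
Inserting this in (8) gives (3). ∎

**Proof of (4).** Write $B=B_1$. Identity (8) with $V=\mathbb R^n$ gives $\theta_1\det B\le\det A$. In particular $A>0$.

Let $M$ be a maximizer in (4), and put $\gamma=g(M)\ge p_0>0$. Then $M>0$. The convex constraints $M\le A$ and $M\le B$ are strictly feasible. The Lagrange multiplier rule for $\log\det M-\log g(M)$ therefore gives $\Lambda_1,\Lambda_2\ge0$ with
$$M^{-1}+\gamma^{-1}I=\Lambda_1+\Lambda_2,\qquad (A-M)\Lambda_1=0,\qquad (B-M)\Lambda_2=0 .$$
The matrix on the left is invertible, so $\ker(A-M)+\ker(B-M)=\mathbb R^n$. Choose a complement of $\ker(A-M)$ inside $\ker(B-M)$. On it, $Q_1=(B-M)-(A-M)$ is negative definite. Hence $A-M$ has rank at most one.

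If $M=A$, then (4) reads $\theta_1\det B\le\det A$, which we have proved. Otherwise $A=M+s\,\eta\otimes\eta$, with $|\eta|=1$ and $s=\gamma-p_0\in(0,\gamma)$. Put
$$\alpha=\eta\cdot M^{-1}\eta,\qquad e=(M^{-1}+\gamma^{-1}I)\eta,\qquad Z=M+\gamma\,\eta\otimes\eta,\qquad \lambda=\frac1{\gamma(1+\gamma\alpha)},$$
and take $C$ from Lemma 8.

Since $\Lambda_1\eta=0$, we have $e=\Lambda_2\eta$, so $(B-M)e=0$. Since $Z^{-1}\eta=M^{-1}\eta/(1+\gamma\alpha)$, we have $(Z^{-1}+\lambda I)\eta=e/(1+\gamma\alpha)$. Thus
$$(Z-C)e=(1+\gamma\alpha)\eta=(Z-M)e .$$
It follows that $(M-C)e=(B-C)e=0$, with $e\neq0$.

Let $f(X)=\det Z\,\det^+(X-C)/\det(Z-C)$. Then $f(B)=f(0)=0$. As $g(Z)=0$, Lemma 8 gives $f(X)\le\det X$ on phase 0. By (7) and (8),
$$\det A\ge\theta_1\det B+f(A).$$

Determinants are affine along rank-one lines, and $\det(M-C)=0$. Hence
$$\det(A-C)=\frac s\gamma\det(Z-C)>0,\qquad \det A=\frac{p_0}\gamma\det M+\frac s\gamma\det Z.$$
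The matrix $A-C$ differs from $Z-C>0$ by a rank-one matrix and has positive determinant, so it is positive definite. Thus $f(A)=(s/\gamma)\det Z$. We conclude that $\theta_1\det B\le p_0\det M/\gamma$, which is (4). ∎

**Example.** Let $n=2$, $Q_1=\operatorname{diag}(\frac12,-\frac12)$, $Q_2=Q_1-I$, and $(\theta_0,\theta_1,\theta_2)=(0.44,\,0.34,\,0.22)$. Then $p_0=1$, and (3) requires $\theta_1\le\frac13$. So no E-inclusion exists.

The null Lagrangian identities require only that $X$ have mean $\operatorname{diag}(\frac4{11},\frac{29}{11})$ and mean determinant $\frac{41}{44}$ on phase 0. Probability measures on the disc $\{X\ge0,\ \operatorname{tr}X=3\}$ with that mean realize every mean determinant in $[0,\frac{116}{121}]$, and $\frac{41}{44}<\frac{116}{121}$. So these data pass every test based on positivity and null Lagrangians, including the necessary condition of [LJL].

## 5. Construction of periodic E-inclusions

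We combine coated confocal ellipsoids [M2, T] with a product structure like those in [GS, ACN]. Different phases are treated in different parts of the cell, as in [M1]. The additional work is to make the matrices and fractions exact.

A *perturbation in* a bounded open set $O$ is a function in $W^{2,2}_0(O)$ with bounded Hessian, extended by zero. A countable sum of perturbations in disjoint open subsets of $O$, with uniformly bounded Hessians, is a perturbation in $O$. A perturbation in $Y$ extends periodically.

**Lemma 9.** *Let $X>M$ be symmetric matrices with $g(X)>0$, and let $O$ be bounded and open. There are a perturbation $\psi$ in $O$ and a countable disjoint union of open ellipsoids $O'\subset O$ such that*

- *$X+D^2\psi=M$ on $O'$;*
- *$X+D^2\psi\ge M$ and $g(X+D^2\psi)=0$ a.e. on $O\setminus O'$;*
- *$g(M)|O'|=g(X)|O|$.*

*Proof.* Put $\gamma=g(M)$, and rotate so that $X-M=\gamma\operatorname{diag}(d_j)$. Then $d_j>0$ and $\sum d_j=1-g(X)/\gamma<1$. For $s\in(0,\infty)^n$ put $W(r)=\prod_j(1+s_jr)^{-1/2}$.

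We first find $s$ with
$$d_j=\frac12\int_0^1\frac{s_jW(r)}{1+s_jr}\,dr\qquad(1\le j\le n). \tag{9}$$
These are the critical point equations of
$$J(s)=\int_0^1(W(r)-1)\frac{dr}r+\sum_jd_j\log s_j .$$
With $s_*=\max s_j$, the integral is at most
$$\int_0^1\big((1+s_*r)^{-1/2}-1\big)\frac{dr}r=-2\log\frac{1+\sqrt{1+s_*}}2\le\log\frac4{1+s_*}.$$
Hence
$$J(s)\le\log4+\sum_jd_j\log\frac{s_j}{1+s_*}-\Big(1-\sum_jd_j\Big)\log(1+s_*).$$
So $J\to-\infty$ as $s$ leaves compact subsets of $(0,\infty)^n$. A maximizer exists and solves (9). Summing (9) gives $W(1)=g(X)/\gamma$.

Let $q(x,r)=\sum_js_jx_j^2/(1+s_jr)$ and $\mathcal E_r=\{q(\cdot,r)<1\}$. Define
$$\psi_0(x)=\frac\gamma4\int_0^1(1-q(x,r))_+W(r)\,dr .$$
Define $\rho(x)$ by $q(x,\rho)=1$ in the shell $\mathcal E_1\setminus\mathcal E_0$, by $0$ in $\mathcal E_0$, and by $1$ outside $\mathcal E_1$. Then $\rho$ is Lipschitz, and
$$\partial_j\psi_0=-\frac\gamma2\,x_j\int_\rho^1\frac{s_jW(r)}{1+s_jr}\,dr.$$
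Thus $\psi_0\in C^{1,1}$, it vanishes outside $\mathcal E_1$, and $D^2\psi_0=M-X$ in $\mathcal E_0$.

In the shell, put $z_j=s_jx_j/(1+s_j\rho)$. Then $\nabla\rho=2z/|z|^2$, and
$$D^2\psi_0=-\frac\gamma2\operatorname{diag}\Big(\int_\rho^1\frac{s_jW(r)}{1+s_jr}\,dr\Big)+\gamma W(\rho)\frac{z\otimes z}{|z|^2}\ \ge\ M-X .$$
Its trace is $\gamma W(1)=g(X)$. Also $|\mathcal E_0|/|\mathcal E_1|=W(1)=g(X)/g(M)$.

By Vitali's theorem, cover $O$ up to a null set by disjoint scaled translates of $\overline{\mathcal E_1}$ contained in $O$. Add the correspondingly rescaled copies of $\psi_0$. ∎

Let $\mathcal U=\{X>0:\ g(X)>0\}$, a bounded open set of symmetric matrices. Call a field *piecewise constant* on $O$ if it is locally constant on an open subset of full measure.

**Lemma 10.** *Let $0<M<\tilde B$, $B<\tilde B$ and $0<\ell<g(\tilde B)\det M/\det\tilde B$. In every nonempty bounded open $O$ there is a perturbation $\psi$ such that $X=M+D^2\psi$ is piecewise constant, takes values in $\mathcal U$, and satisfies*
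$$\int_{O\cap\{X>B\}}g(X)>\ell\,|O|.$$

*Proof.* Choose a basis $\xi_j$ with $\tilde B=\sum\xi_j\otimes\xi_j$ and $M=\sum m_j\,\xi_j\otimes\xi_j$. Then $0<m_j<1$ and $\prod m_j=\det M/\det\tilde B$.

Choose smooth $1$-periodic $h_j$ with $0<m_j+h_j''\le1$, where equality holds on an interval of length slightly less than $m_j$. Let $\zeta\in C_c^\infty(O;[0,1])$ equal $1$ on an open set of nearly full measure. For $\psi_k=\zeta k^{-2}\sum_jh_j(k\,\xi_j\cdot x)$,
$$M+D^2\psi_k=\sum_j\big(m_j+\zeta\,h_j''(k\,\xi_j\cdot x)\big)\,\xi_j\otimes\xi_j+O(1/k).$$
For large $k$ this field stays in a compact subset of $\mathcal U$. It equals $\tilde B$ on a set of measure greater than $\ell|O|/g(\tilde B)$.

It remains to make the Hessian piecewise constant by a uniformly small change, which preserves the required strict inequalities. This is a standard device; compare [K]. Choose finitely many disjoint closed balls in $O$, of radius at most $r$, that cover half its measure. In each ball use a rescaled cutoff to replace $\psi_k$, on the concentric ball of half the radius, by its second order Taylor polynomial. The new function is smooth, and its Hessian has changed by $O(r)$.

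Repeat this in the complement of the closed smaller balls, choosing the successive errors to have small sum. The untreated measure decreases geometrically. The limit is the required $\psi$. ∎

*Proof of Theorem 2.* By (5) we can choose, for $i<N$, pairs $(M_i,\tilde B_i)$ admissible in the definition of $\Phi_A(B_i)$, with values $\phi_i$ such that $\sum_{i<N}\theta_ig_i/\phi_i<p_0$. Cut $Y$ into open slabs $Y_1,\dots,Y_N$ with
$$p_0\phi_i|Y_i|>\theta_ig_i|Y|\qquad(i<N).$$
We start from $u=0$ and modify $X=A+D^2u$ in three steps.

*Step 1.* For $i<N$, apply Lemma 9 in $Y_i$ to the pair $A>M_i$. We obtain an open set $O_i$ on which $X=M_i$, with $|O_i|=p_0|Y_i|/g(M_i)$. On the rest of $Y_i$ we have $g(X)=0$ a.e.

*Step 2.* Apply Lemma 10 in $O_i$, with $\ell$ close to its upper limit. Now $X$ is piecewise constant in $O_i$, with values in $\mathcal U$. The pieces on which $X>B_i$ carry more than $\theta_ig_i|Y|$ of the integral of $g(X)$. Intersect their union with a suitable open half-space. This gives an open set $P_i$ with
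$$\int_{P_i}g(X)=\theta_ig_i|Y|.$$
Subdivide the pieces along the bounding hyperplane.

*Step 3.* On each piece in $P_i$, apply Lemma 9 with $M=B_i$. On every other piece of $O_i$, and on $Y_N$, apply it with $M=0=B_N$. Let $\Omega_i$ be the union of the ellipsoids created in this step for $B_i$.

Then $X=B_i$ on $\Omega_i$, and $g(X)=0$ a.e. elsewhere. Equivalently, $D^2u=Q_i$ on $\Omega_i$ and $\Delta u=p_0$ a.e. elsewhere.

At every stage and almost every point, $\operatorname{tr}X\le g_N$ and $X\ge B_i$ for some $i\le N$. This gives the uniform bound and justifies the countable sums.

Lemma 9 gives $|\Omega_i|=\theta_i|Y|$ for $i<N$. Finally $\langle g(X)\rangle=g(A)=p_0$, so (1) gives $|\Omega_N|=\theta_N|Y|$. ∎

## 6. Sufficiency in Theorem 1

First let $A>0$. In case (a) take
$$M=(1-\delta)\big(A'\oplus(B_i''+\kappa I)\big),\qquad \tilde B=B_i+\kappa I.$$
Since $A'\le B_i'$ and $0\le B_i''\le A''$, this pair is admissible for $0<\kappa\ll\delta<1$. Letting $\kappa\to0$ and then $\delta\to0$ gives
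$$\Phi_A(B_i)\ge\frac{g_i}{p_0+t}\,\frac{\det A'}{\det B_i'}. \tag{10}$$
In case (b), let $M_*$ be a maximizer in (4). The pairs $((1-\delta)M_*,\,B_1+\kappa I)$ give
$$\Phi_A(B_1)\ge\frac{g_1}{\det B_1}\,\frac{\det M_*}{g(M_*)}. \tag{11}$$
So strict inequality in (3) or (4) implies (5), and Theorem 2 gives a periodic E-inclusion.

Now assume only $A\ge0$ and (3) or (4). These force $A'>0$ in case (a) and $A>0$ in case (b). For small $\varepsilon>0$ put
$$Q_i^\varepsilon=Q_i-\varepsilon I\quad(i\le N),\qquad \theta_i^\varepsilon=(1-2n\varepsilon/p_0)\,\theta_i\quad(i<N).$$
Define $\theta_N^\varepsilon$ by $\sum_{i=1}^N\theta_i^\varepsilon g_i=p_0-n\varepsilon$, and let $\theta_0^\varepsilon$ be the remaining fraction. The new data have the same $B_i$, $g_i$ and $g$. They have $A+\varepsilon I$ in place of $A$, and $p_0-n\varepsilon$ in place of $p_0$.

The pairs used above are admissible for $A+\varepsilon I$. So the right sides of (10) and (11) are lower bounds for $\Phi_{A+\varepsilon I}(B_i)$. Hence the left side of (5) for the new data is at most $p_0-2n\varepsilon<p_0-n\varepsilon$.

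Theorem 2 gives periodic E-inclusions with uniformly bounded Hessians. Along a subsequence $\varepsilon\to0$, the laws of these Hessians converge to a measure of the form (2). By Lemma 5 it is a sequential E-inclusion. This completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 4

Put $Q_i=(b_iI-E)/(b_1-b_2)$ for $i=1,2$. From $\operatorname{tr}E=1-\bar c$ we get
$$p_0=\frac{\bar c}{b_1-b_2},\qquad g_i=\frac{c_i}{b_1-b_2}>0,\qquad B_1=I.$$
The matrix $A$ has eigenvalues $a_j$. These data are ordered and commute. In Theorem 1(a), $V$ is spanned by the eigenvectors with $a_j<1$, and $t=\sum(a_j-1)_+$. So the condition in the corollary holds exactly when a sequential E-inclusion exists.

It remains to show that this is equivalent to $I+\bar cE^{-1}\in G_\Theta$. This is Liu's attainment criterion [L1]; we include a proof.

Consider a periodic mixture with the given fractions and effective tensor $\sigma^*$. Let $\sigma,b,c$ equal $\sigma_i,b_i,c_i$ on phase $i$. Let $u$ be periodic with $\Delta u=\bar c-c$. Then $\langle|D^2u|^2\rangle=\langle c^2\rangle-\bar c^2$.

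If $\sigma_1>1$, let $Z$ range over matrix fields whose columns are gradients of periodic functions. Then $\langle Z:D^2u\rangle=-\langle c\operatorname{tr}Z\rangle$. Expanding the squares and using the Dirichlet principle gives, for every $F\in\mathbb R^{n\times n}$,
$$\begin{aligned}\mathcal D(F)&:=\min_Z\big\langle|Z-D^2u|^2+(\sigma-1)|F+Z-bI|^2\big\rangle\\&=F:(\sigma^*-I)F-2\bar c\operatorname{tr}F+\bar c(1-\bar c).\end{aligned}$$
In this case set $F_0=E$.

If $\sigma_1<1$, let $Z$ range over fields with divergence-free columns and mean zero. Put $T=D^2u-(\Delta u)I$. Then $\langle Z:T\rangle=\langle c\operatorname{tr}Z\rangle$ and $\langle|T|^2\rangle=(n-1)(\langle c^2\rangle-\bar c^2)$. The complementary principle gives
$$\begin{aligned}\mathcal D(F)&:=\min_Z\big\langle|Z-T|^2+(\sigma^{-1}-1)|F+Z-\sigma bI|^2\big\rangle\\&=F:\big((\sigma^*)^{-1}-I\big)F+2\bar c\operatorname{tr}F-\bar c-(n-1)\bar c^2.\end{aligned}$$
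In this case set $F_0=E+\bar cI$. Note that $F_0+T-\sigma bI=E+D^2u-bI$.

In either case, the following are equivalent along a sequence of mixtures:

1. $\sigma^*\to I+\bar cE^{-1}$.
2. $\mathcal D(F_0)\to0$.
3. The $L^2$ norm of $E+D^2u-bI$ over phases 1 and 2 tends to $0$.

Substitution shows that 1 implies 2. If 2 holds, every subsequential limit of $\mathcal D$ is a nonnegative quadratic polynomial vanishing at $F_0$. Its gradient vanishes there, which gives 1. The equivalence of 2 and 3 follows from the triangle inequality in one direction, and from the trial field $Z=D^2u$, respectively $Z=T$, in the other.

Suppose 3 holds. The functions $u/(b_1-b_2)$, normalized to mean zero, are bounded in every $W^{2,p}$. Along a subsequence the laws of their Hessians converge to a measure of the form (2). By Lemma 5 it is a sequential E-inclusion.

Conversely, given a sequential E-inclusion, take $\varphi_m$ from Lemma 5. The points $Q_1,Q_2$ are isolated in $\operatorname{supp}\nu$. For a small fixed $\delta$, place phase $i=1,2$ on $\{|D^2\varphi_m-Q_i|<\delta\}$, and phase 0 elsewhere. Correct the fractions on sets of measure $o(1)$.

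Then $\Delta\big(u_m-(b_1-b_2)\varphi_m\big)\to0$ in $L^2$. By periodicity the full Hessian of this difference tends to $0$ in $L^2$. Hence 3 holds. ∎
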